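\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\tmod}{\operatorname{Mod}}
\newcommand{\Cons}{\mathfrak{Cons}}
\newcommand{\Diss}{\mathfrak{Diss}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\Th}{\mu_{Th}}
\newcommand{\PTh}{\hat{\mu}_{Th}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of the Hopf decomposition]{A short proof of the Hopf
decomposition for subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

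\begin{abstract}
Miyachi described the Hopf decomposition of an arbitrary subgroup of the
Teichm\"uller modular group, acting on the Thurston boundary, in terms of
horospherical limit points and Dirichlet polyhedra. We give a short proof of
his description, for closed and punctured surfaces alike. The central point is
that two distinct points of Teichm\"uller space give different extremal lengths
to almost every measured lamination. Earlier proofs of this fact differentiate
extremal length and use the Thurston symplectic form. We use neither. By
Minsky's inequality, the maximum of the two extremal length functions has a
corner at every generic lamination where they agree, and the corners of a
continuous function form a null set. The decomposition then follows from one
cycle of inclusions.
\end{abstract}

\maketitle

\section{Introduction}

A Kleinian group splits the sphere at infinity into two parts, up to a null
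set. One is tiled by the traces of a Dirichlet polyhedron and its translates.
The other is the horospherical limit set, on which the action is conservative.
This picture is due to Sullivan \cite{Sul}. Tukia \cite{Tuk} identified the
conservative part for other conformal measures, Kaimanovich \cite{Kai} traced
the identification to a general criterion on Radon--Nikodym derivatives, and
Choi, Gekhtman, Yang and Zheng \cite{CGYZ} treated groups with contracting
elements.

Miyachi \cite{Miy26} recently established the whole picture for subgroups of
the Teichm\"uller modular group, using the Dirichlet polyhedra of McCarthy and
Papadopoulos \cite{MP}. The main difficulty is to show that the tiles do not
overlap. This amounts to a \emph{separation theorem}: for distinct points $x,y$
of Teichm\"uller space, the extremal lengths $\ext_x$ and $\ext_y$ agree only
on a null set.

We know of two proofs of the separation theorem. The earlier one, for closed
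surfaces, is due to Honaryar \cite[\S3]{Hon}. He computes the derivative of
$\ext_x$ from Dumas's theorem that the Hubbard--Masur map is symplectic
\cite{Dum}. He then compares the derivatives for $x$ and $y$ on a common
splitting of two train tracks, using the nondegeneracy of the Thurston form.
Miyachi's proof \cite[\S4]{Miy26} allows punctures. It combines real
analyticity, again from \cite{Dum}, with the differential formula and the
embedding theorem of \cite{MO}.

The purpose of this paper is to reach Miyachi's main theorems without this
differential theory. The only property of $\lambda\mapsto\ext_x(\lambda)$ that
we need, in the way of regularity, is continuity.

\subsection{Main results}

Fix a surface of genus $g$ with $m$ punctures, where $\xi=3g-3+m\ge2$. Let
$\teich$ be its Teichm\"uller space, $\pml$ the Thurston boundary, and $\tmod$
the image of the mapping class group in the automorphism group of $\teich$.
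Null sets in $\pml$ refer to the Thurston measure class, and we write
$A\doteq B$ when $A$ and $B$ differ by a null set.

\subsubsection{Hopf decomposition}
For $x\in\teich$ and $\omega\in\tmod$, put
\[
J^x_\omega([\lambda])=
\left(\frac{\ext_x(\lambda)}{\ext_{\omega x}(\lambda)}\right)^{\xi}.
\]
Given a subgroup $G\le\tmod$, let $\Cons(G)$ and $\Diss(G)$ be the subsets of
$\pml$ on which $\sum_{\omega\in G}J^x_\omega$ diverges and converges,
respectively. They are $G$-invariant and do not depend on $x$.

\begin{theorem}[{Hopf decomposition; \cite[Theorem 1.1]{Miy26}}]
\label{thm:hopf}
Every subgroup $G\le\tmod$ acts conservatively on $\Cons(G)$ and dissipatively
on $\Diss(G)$. Thus $\pml=\Cons(G)\sqcup\Diss(G)$ is the Hopf decomposition of
the action, up to null sets.
\end{theorem}

\subsubsection{Geometric characterization}
Write $\Lambda_H(G)$ for the big horospherical limit set, $\Dir_G(x_0)$ for the
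set of Dirichlet points, and $\Dom^\infty_G(x_0)$ for the ideal boundary of the
Dirichlet polyhedron centered at $x_0$. The definitions are recalled in
\S\ref{sec:dynamics}. Put also
\[
H(G)=\Bigl\{[\lambda]\in\pml \Bigm|
\text{for some $t>0$, }\
\frac{\ext_x(\lambda)}{\ext_{\omega x}(\lambda)}>t
\ \text{ for infinitely many $\omega\in G$}\Bigr\}.
\]
This set does not depend on $x$ either.

\begin{theorem}[{Geometric characterization; \cite[Theorem 1.2]{Miy26}}]
\label{thm:geom}
For every subgroup $G\le\tmod$,
\[
\Cons(G)\doteq H(G)\doteq\Lambda_H(G).
\]
For every $x_0\in\teich$ with trivial stabilizer in $G$, the set
$\Dom_G^\infty(x_0)$ is wandering, and
\[
\Diss(G)\doteq\Dir_G(x_0)\doteq\bigcup_{\omega\in G}\omega\,\Dom_G^\infty(x_0).
\]
\end{theorem}

Since $G$ is countable, these theorems immediately give
\cite[Corollary 1.2]{Miy26}:

\begin{corollary}[Conservative actions]
Let $x_0$ have trivial stabilizer in $G$. If the action of $G$ on $\pml$ is
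conservative, then the sets $\pml\setminus\Lambda_H(G)$, $\Diss(G)$,
$\Dir_G(x_0)$ and $\Dom^\infty_G(x_0)$ are null. Conversely, if one of these
sets is null, then the action is conservative.
\end{corollary}

\subsubsection{Outline of the proofs}
Let $h_x$ be the horizontal lamination of the quadratic differential on $x$
whose vertical lamination is $\lambda$. Minsky's inequality shows that
$2\,i(\cdot,h_x)-\ext_x(\lambda)$ lies below $\ext_x$ and touches it at
$\lambda$. For generic $\lambda$ this minorant is affine near $\lambda$, because
the area of a Euclidean triangle is linear in the abscissas of its vertices.
Its germ at $\lambda$ determines $h_x$, and hence $x$, because a power of a Dehn
twist moves a finite determining family of curves close to $[\lambda]$.
Consequently, wherever $\ext_x=\ext_y$ at a generic lamination, the function
$\max\{\ext_x,\ext_y\}$ has two different affine supports. Such points form a
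null set by Fubini's theorem.

For the group action we consider the set $W$ of classes $[\lambda]$ whose
extremal length is smaller at $x_0$ than at every other orbit point. Its
translates are disjoint by definition, and all the sets in the two theorems can
be compared with it directly. This dispenses with the ergodic decomposition,
the essential freeness of the action, the structure theory of Dirichlet
polyhedra and the Gardiner--Masur compactification, all of which enter the proof
in \cite{Miy26}.

Several ingredients are old, and we reprove them in the form we need. The
train track dual to a flat triangulation is used in \cite{Dum,Hon}. The local
linearity of intersection numbers is a form of the classical pairing between
transverse and tangential measures; see \cite{Pap}, \cite[\S3.4]{PH} and
\cite[\S7]{ThuS}. The corner lemma is the usual argument that a convex function
has few corners, and its use to exclude ties is familiar from optimal transport
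\cite{GMc}. The summation argument in \S\ref{sec:hopf} follows
\cite{Sul,Kai}, and the idea of combining it with separation is Miyachi's. Our
contribution is the route to the separation theorem and the shortened deduction
from it.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the classical results that we use without
proof. Section~\ref{sec:dynamics} expresses the limit sets through extremal
length. The separation theorem is proved in \S\ref{sec:level}, and
Theorems~\ref{thm:hopf} and~\ref{thm:geom} in \S\ref{sec:hopf}. No result of
\cite{Miy26} or \cite{Hon} is used.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Measured laminations}
We write $\ml$ for the space of compactly supported measured laminations and
identify it with the space of measured foliations \cite{Lev}. A \emph{curve} is
an essential, nonperipheral simple closed curve up to isotopy. Weighted curves
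are dense in $\ml$. The intersection number $i$ is continuous, homogeneous in
each variable, and invariant under mapping classes. If $T_\alpha$ is the Dehn
twist about a curve $\alpha$, then for every curve $\gamma$,
\begin{equation}\label{eq:twist}
\tfrac1n\,T_\alpha^n(\gamma)\longrightarrow i(\alpha,\gamma)\,\alpha
\qquad(n\to\infty).
\end{equation}
There are finitely many curves $\gamma_1,\dots,\gamma_N$ such that
\begin{equation}\label{eq:finite}
\nu\longmapsto\bigl(i(\gamma_1,\nu),\dots,i(\gamma_N,\nu)\bigr)
\quad\text{is injective on }\ml.
\end{equation}
For these facts see \cite{FLP}, and also \cite{Luo} for punctured surfaces.

\subsection{Train track coordinates and Thurston measure}
Let $\tau$ be a train track whose complementary regions are trigons and
once-punctured monogons. Suppose that its switch conditions have positive
solutions. These form an open cone in a vector space of dimension $2\xi$. A
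positive solution $w$ defines $\lambda_w\in\ml$: replace each branch by a band
of leaves of the prescribed width and collapse the complementary regions. The
map $w\mapsto\lambda_w$ is a homeomorphism onto an open subset of $\ml$, and we
call it a \emph{chart}. There are countably many charts, and the transition
maps are piecewise linear. The Thurston measure $\Th$ is a multiple of Lebesgue
measure in each chart. It is invariant under mapping classes and homogeneous of
degree $2\xi$. See \cite[\S9.5]{Thu} and \cite[Chapters 2 and 3]{PH}.

We call $\lambda\in\ml$ \emph{generic} if
\begin{itemize}
\item[(G1)] its complementary regions are ideal triangles and once-punctured
monogons, and
\item[(G2)] the transition between any two charts containing $\lambda$ is linear
near $\lambda$.
\end{itemize}
Almost every lamination is generic. For (G1) see \cite[\S9.5]{Thu}, while (G2)
fails only on countably many hyperplanes in the charts. A generic lamination
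has positive intersection number with every curve.

As in \cite{Miy26}, we call $\lambda\ne0$ \emph{uniquely ergodic} if the only
solutions $\nu$ of $i(\lambda,\nu)=0$ are the multiples of $\lambda$. Almost
every lamination has this property \cite{MasI,Vee}.

\subsection{Quadratic differentials and extremal length}
A nonzero integrable holomorphic quadratic differential $q$ has natural
coordinates $a+\sqrt{-1}\,b$. Its vertical lamination $v(q)$ and horizontal
lamination $h(q)$ are given by $|da|$ and $|db|$, and $\|q\|$ denotes its area.
For $x\in\teich$ and $\lambda\ne0$, exactly one differential $q_{\lambda,x}$ on
$x$ has vertical lamination $\lambda$ \cite{HM}. In terms of foliations, (G1)
says that $q_{\lambda,x}$ has simple zeros, a simple pole at each puncture, and
no vertical saddle connection.

Extremal length is continuous on $\teich\times\ml$ and homogeneous of degree
two in the lamination. It is positive on nonzero laminations and satisfies
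$\ext_{\omega x}(\omega\lambda)=\ext_x(\lambda)$. If $d$ is the Teichm\"uller
distance and $q$ is a differential on $x$, then
\begin{gather}
\ext_x(v(q))=\ext_x(h(q))=i(v(q),h(q))=\|q\|,\label{eq:area}\\
i(\mu,\nu)^2\le\ext_x(\mu)\ext_x(\nu),\label{eq:minsky}\\
\ext_y(\lambda)\le e^{2d(x,y)}\ext_x(\lambda).\label{eq:qc}
\end{gather}
See \cite{Ker,GM}; the second line is Minsky's inequality
\cite[Lemma 5.1]{Min}. The pair $(v(q),h(q))$ determines both $q$ and its
underlying point of $\teich$ \cite[Theorem 3.1]{GM}.

For a Borel set $B\subset\pml$, let $\PTh^x(B)$ be the $\Th$-measure of
$\{\lambda\mid[\lambda]\in B,\ \ext_x(\lambda)\le1\}$, normalized so that
$\PTh^x(\pml)=1$. These measures all have the same null sets, and we complete
them. Homogeneity and invariance of $\Th$ give, in polar coordinates,
\begin{equation}\label{eq:RN}
\PTh^x(\omega^{-1}B)=\int_B J^x_\omega\,d\PTh^x .
\end{equation}

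\subsection{Rays and the Thurston compactification}
Let $r_x^\lambda$ be the unit speed Teichm\"uller ray from $x$ determined by
$q_{\lambda,x}$. Every point of $\teich$ lies on some ray from $x$, and
\begin{equation}\label{eq:ray}
\ext_{r^\lambda_x(t)}(\lambda)=e^{-2t}\ext_x(\lambda).
\end{equation}
Let $\ell_z$ denote hyperbolic length on $z\in\teich$. Testing the definition
of extremal length on the hyperbolic metric gives
$\ell_z^2\le2\pi(2g-2+m)\ext_z$. If $z_n\to[\nu]\in\pml$ in the Thurston
compactification, there are $\varepsilon_n\to0$ such that
$\varepsilon_n\ell_{z_n}\to i(\nu,\cdot)$ uniformly on compact subsets of $\ml$
(see \cite[\S3]{Wal}). These two facts show that
\begin{equation}\label{eq:short}
z_n\to[\nu],\quad \mu_n\to\mu,\quad \ext_{z_n}(\mu_n)\le1
\quad\Longrightarrow\quad i(\nu,\mu)=0 .
\end{equation}

\section{Dynamics of subgroups}\label{sec:dynamics}

\subsection{Horospherical limit points and Dirichlet points}
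The Busemann function of $r_x^\lambda$ is
\[
\beta^x_\lambda(y)=\lim_{t\to\infty}\bigl(d(y,r^\lambda_x(t))-t\bigr).
\]
By the triangle inequality, the expression in parentheses is nonincreasing
in~$t$.

Let $G\le\tmod$. A class $[\lambda]$ lies in $\Lambda_H(G)$ if there are
$x\in\teich$ and $s\in\mathbb R$ such that $\beta^x_\lambda(\omega x)<s$ for
infinitely many $\omega\in G$. It lies in $\Dir_G(x_0)$ if
$\beta^{x_0}_\lambda$ has a minimum on the orbit $Gx_0$. When $x_0$ has trivial
stabilizer in $G$, its Dirichlet polyhedron is
\[
\Dom_G(x_0)=\{z\in\teich\mid d(x_0,z)<d(\omega x_0,z)
\text{ for all }\omega\in G\setminus\{\id\}\}.
\]
The set $\Dom^\infty_G(x_0)$ consists of the points of $\pml$ in the closure of
$\Dom_G(x_0)$.

Points with trivial stabilizer exist by Baire's theorem. Indeed, $G$ is
countable, and a nontrivial holomorphic automorphism of $\teich$ has a closed,
nowhere dense fixed set.

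\subsection{Uniquely ergodic directions}
The next lemma is known \cite{MasT,Miy13,LS}. We give a direct proof.

\begin{lemma}\label{lem:busemann}
Let $\lambda$ be uniquely ergodic and let $x,y\in\teich$.
\begin{itemize}
\item[(a)] The ray $r^\lambda_x$ converges to $[\lambda]$.
\item[(b)] For every sequence $z_n\to[\lambda]$ in $\teich$,
\[
\lim_{n\to\infty}\bigl(d(y,z_n)-d(x,z_n)\bigr)
=\frac12\log\frac{\ext_y(\lambda)}{\ext_x(\lambda)}
=\beta^x_\lambda(y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $\ext_x(\lambda)=1$. By \eqref{eq:ray} and \eqref{eq:short}, every
accumulation point $[\nu]$ of the ray satisfies $i(\nu,\lambda)=0$. This
proves~(a).

For (b), write $z_n=r_x^{\mu_n}(d(x,z_n))$ with $\ext_x(\mu_n)=1$, so that
$\ext_{z_n}(\mu_n)=e^{-2d(x,z_n)}\le1$. The set $\{\ext_x=1\}$ is compact, so
\eqref{eq:short} and unique ergodicity give $\mu_n\to\lambda$. By
\eqref{eq:qc},
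\[
\ext_y(\mu_n)\le e^{2d(y,z_n)-2d(x,z_n)}.
\]
Hence the lower limit of $d(y,z_n)-d(x,z_n)$ is at least
$\frac12\log(\ext_y(\lambda)/\ext_x(\lambda))$. Exchanging $x$ and $y$ gives the
same bound from above for the upper limit. The last equality in (b) is the
special case $z_n=r_x^\lambda(n)$.
\end{proof}

\section{Level sets of extremal length ratios}\label{sec:level}

\subsection{The separation theorem}

\begin{theorem}\label{thm:sep}
For distinct $x,y\in\teich$, the set
$\{\lambda\in\ml\mid\ext_x(\lambda)=\ext_y(\lambda)\}$ is $\Th$-null. Hence its
image in $\pml$ is null.
\end{theorem}

\subsection{Linearity, rigidity and corners}

\begin{lemma}[Local linearity]\label{lem:linear}
Let $q$ be a quadratic differential such that $\lambda=v(q)$ is generic. Then
$\lambda$ lies in a chart, and $i(\cdot,h(q))$ is linear near $\lambda$ in every
chart containing $\lambda$.
\end{lemma}

\begin{proof}
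Triangulate the flat surface by saddle connections, with the zeros and poles as
vertices \cite[\S4]{MS}. By (G1), no edge is vertical. In natural coordinates,
each triangle therefore has vertices $(a_j,b_j)$ with $a_1<a_2<a_3$. Its three
sides have widths $a_2-a_1$, $a_3-a_2$ and $a_3-a_1$, the last being the sum of
the other two.

Make the dual graph into a train track $\tau$ as follows. At the switch in each
triangle, the branches dual to the two narrower sides merge into the branch
dual to the widest side. The widths of the edges then form a positive solution
$w_0$ of the switch conditions. The complementary region around a vertex has one
cusp for each corner in which that vertex is the middle one, that is, for each
vertical direction at the vertex. It is thus a trigon at a zero and a punctured
monogon at a pole. So $\tau$ defines a chart.

Let $w$ be a solution of the switch conditions close to $w_0$. In each triangle,
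keep $b_1,b_2,b_3$ and change $a_1,a_2,a_3$ so that the sides have the widths
prescribed by $w$. The triangles stay nondegenerate and keep their orientation.
Sides that were glued by a map $z\mapsto\pm z+\mathrm{const}$ can still be glued
by such a map. The cone angles are multiples of $\pi$ and vary continuously, so
they do not change. We obtain a quadratic differential $q_w$, which we mark by
the homeomorphism that is affine on each triangle.

This homeomorphism preserves $|db|$, so $h(q_w)=h(q)$. The vertical leaf through
the middle vertex cuts each triangle of $q_w$ into two bands of leaves, whose
widths are the weights of the two merging branches. Hence $v(q_w)=\lambda_w$,
and in particular $\lambda=\lambda_{w_0}$. By \eqref{eq:area},
\[
i(\lambda_w,h(q))=\|q_w\|
=\sum_{\text{triangles}}\pm\tfrac12
\bigl((a_2-a_1)(b_3-b_2)-(a_3-a_2)(b_2-b_1)\bigr).
\]
The signs and the $b_j$ do not depend on $w$, while $a_2-a_1$ and $a_3-a_2$ are
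coordinates of $w$. The sum is therefore linear in $w$. By (G2), the conclusion
holds in every other chart containing $\lambda$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\nu_1,\nu_2\in\ml$. If $i(\cdot,\nu_1)=i(\cdot,\nu_2)$ near a generic
lamination $\lambda$, then $\nu_1=\nu_2$.
\end{lemma}

\begin{proof}
By homogeneity, the two functions agree on an open cone $V$ containing
$\lambda$. Take $\gamma_1,\dots,\gamma_N$ as in \eqref{eq:finite}. Since
$i(\lambda,\gamma_j)>0$ for all $j$ and weighted curves are dense, some curve
$\alpha\in V$ has $i(\alpha,\gamma_j)>0$ for all $j$. By \eqref{eq:twist}, a
large power $\phi$ of $T_\alpha$ sends every $\gamma_j$ into $V$. Then
\[
i(\gamma_j,\phi^{-1}\nu_1)=i(\phi\gamma_j,\nu_1)
=i(\phi\gamma_j,\nu_2)=i(\gamma_j,\phi^{-1}\nu_2)
\]
for all $j$, and \eqref{eq:finite} gives $\phi^{-1}\nu_1=\phi^{-1}\nu_2$.
\end{proof}

Let $F$ be a function on an open set $U\subset\mathbb R^n$. We call $p\in U$ a
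\emph{corner} of $F$ if there are two distinct affine functions $L_1,L_2$ with
$L_1(p)=L_2(p)=F(p)$ and $L_1,L_2\le F$ near $p$.

\begin{lemma}[Corners]\label{lem:corner}
The corners of a continuous function form a Lebesgue null set.
\end{lemma}

\begin{proof}
For a standard basis vector $e$, a rational number $s$ and an integer $k\ge1$,
let $A(e,s,k)$ be the set of points $p$, at distance more than $1/k$ from
$\mathbb R^n\setminus U$, such that
\[
F(p+te)-F(p)\ge st+|t|/k\qquad\text{whenever }|t|\le1/k.
\]
This is a Borel set, since $F$ is continuous. If $p$ and $p+te$ both belonged to
it with $0<|t|\le1/k$, adding their two inequalities would give $0\ge2|t|/k$.
So $A(e,s,k)$ meets each line parallel to $e$ in a countable set, and it is null
by Fubini's theorem.

At a corner $p$, the slopes of $L_1$ and $L_2$ differ in some direction $e$.
If $s$ lies strictly between these slopes and $k$ is large, then
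$p\in A(e,s,k)$. Thus countably many null sets cover the corners.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}
Put $F=\max\{\ext_x,\ext_y\}$, and let $\lambda$ be generic with
$\ext_x(\lambda)=\ext_y(\lambda)$. For $z\in\{x,y\}$, put
$h_z=h(q_{\lambda,z})$. By \eqref{eq:area},
\[
\ext_z(h_z)=i(\lambda,h_z)=F(\lambda).
\]
Minsky's inequality \eqref{eq:minsky} then gives, for all $\mu\in\ml$,
\[
2\,i(\mu,h_z)\le\ext_z(\mu)+\ext_z(h_z)\le F(\mu)+F(\lambda),
\]
with equality throughout when $\mu=\lambda$. So the two functions
\[
L_z=2\,i(\cdot,h_z)-F(\lambda)\qquad(z=x,y)
\]
lie below $F$ and touch it at $\lambda$. By Lemma~\ref{lem:linear}, there is a
chart in which both are affine near $\lambda$.

If they agreed near $\lambda$, Lemma~\ref{lem:rigid} would give $h_x=h_y$. Then
$q_{\lambda,x}$ and $q_{\lambda,y}$ would have the same vertical and horizontal
laminations, which forces $x=y$. Hence $\lambda$ is a corner of $F$ in that
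chart. There are countably many charts and almost every lamination is generic,
so Lemma~\ref{lem:corner} completes the proof. \qed

\begin{remark}
We shall not need the other level sets $\{\ext_x=c\,\ext_y\}$ treated in
\cite[Theorem 4.1]{Miy26}, but the same proof shows that they are null. With
$F=\max\{\ext_x,c\,\ext_y\}$, a generic point of the level set is a corner
unless $h_x=c\,h_y$. In that case the stretch $(a,b)\mapsto(a,cb)$ turns
$q_{\lambda,y}$ into $q_{\lambda,x}$, so it is the Teichm\"uller map from $y$ to
$x$. By Teichm\"uller's uniqueness theorem, this happens for at most two classes
$[\lambda]$.
\end{remark}

\begin{remark}
The function $\sqrt{\ext_x}$ is convex in train track charts, by Mirzakhani's
convexity theorem for intersection numbers; see \cite{AH}. One could therefore
replace Lemma~\ref{lem:corner} by the almost everywhere differentiability of
convex functions. The lemma lets us avoid both results.
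\end{remark}

\section{The Hopf decomposition for subgroup actions}\label{sec:hopf}

\subsection{Conservativity and dissipativity}
Fix $G\le\tmod$. We use the terminology of \cite{Miy26}. For a measurable set
$B\subset\pml$, let
\[
R(B)=\{\omega\in G\mid B\cap\omega B\text{ is not null}\}.
\]
The set $B$ is \emph{wandering} if $R(B)\subset\{\id\}$. The action on an
invariant set $Y$ is \emph{conservative} if $R(B)$ is infinite for every
$B\subset Y$ of positive measure. It is \emph{dissipative} if the translates of
some wandering subset of $Y$ cover $Y$ up to a null set. An invariant set with
both properties is null. Hence a decomposition of $\pml$ into a conservative and
a dissipative part is unique up to null sets.

Replacing $x$ by $y$ changes each $\ext_{\omega x}(\lambda)$ by a factor of at
most $e^{2d(x,y)}$, by \eqref{eq:qc}. Replacing $\lambda$ by a $G$-translate
permutes these numbers. This justifies the earlier assertions that $\Cons(G)$,
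$\Diss(G)$ and $H(G)$ are $G$-invariant and independent of $x$.

\begin{lemma}[Summation]\label{lem:sum}
If $R(B)$ is finite, then almost every point of $B$ lies in $\Diss(G)$.
\end{lemma}

\begin{proof}
The function $f=\sum_{\omega\in G}\mathbf 1_{\omega B}$ is at most $\#R(B)$
almost everywhere on $B$. It is $G$-invariant and vanishes outside the
translates of $B$, so this bound holds almost everywhere on $\pml$. By
\eqref{eq:RN},
\[
\int_B\sum_{\omega\in G}J^x_\omega\,d\PTh^x
=\sum_{\omega\in G}\PTh^x(\omega^{-1}B)
=\int_{\pml}f\,d\PTh^x\le\#R(B)<\infty.\qedhere
\]
\end{proof}

\subsection{The ideal boundary of the Dirichlet polyhedron}
Let $x_0$ be any point with trivial stabilizer in $G$, and define the Borel set
\[
W=\{[\lambda]\in\pml\mid\ext_{x_0}(\lambda)<\ext_{\omega x_0}(\lambda)
\text{ for all }\omega\in G\setminus\{\id\}\}.
\]
The translate $\omega W$ consists of the classes whose extremal length has a
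strict minimum on $Gx_0$ at $\omega x_0$. The translates of $W$ are therefore
pairwise disjoint. Write $GW$ for their union.

\begin{proposition}\label{prop:main}
We have $\Dom^\infty_G(x_0)\doteq W$ and
\[
\Diss(G)\doteq\pml\setminus H(G)\doteq\Dir_G(x_0)\doteq GW .
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of uniquely ergodic classes $[\lambda]$ for which the
numbers $\ext_{\omega x_0}(\lambda)$, $\omega\in G$, are pairwise distinct. By
Theorem~\ref{thm:sep} and the countability of $G$, it has full measure. Let
$[\lambda]\in\Omega$.

Suppose that $[\lambda]\in\Dom_G^\infty(x_0)$. Applying
Lemma~\ref{lem:busemann}(b) to a sequence in $\Dom_G(x_0)$ converging to
$[\lambda]$, we get $\ext_{x_0}(\lambda)\le\ext_{\omega x_0}(\lambda)$ for all
$\omega\in G$. The inequality is strict for $\omega\ne\id$, so $[\lambda]\in W$.
Conversely, suppose that $[\lambda]\in W$. Then for $\omega\ne\id$ and $t\ge0$,
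\[
d(\omega x_0,r^\lambda_{x_0}(t))-t\ge\beta^{x_0}_\lambda(\omega x_0)>0 .
\]
So $r^\lambda_{x_0}$ stays in $\Dom_G(x_0)$, and
$[\lambda]\in\Dom^\infty_G(x_0)$ by Lemma~\ref{lem:busemann}(a). This proves the
first assertion.

For the second, we claim that every $[\lambda]\in\Omega$ satisfies
\[
[\lambda]\in\Diss(G)\ \Longrightarrow\ [\lambda]\notin H(G)
\ \Longrightarrow\ [\lambda]\in\Dir_G(x_0)\ \Longrightarrow\ [\lambda]\in GW .
\]
The first implication holds because a convergent series has only finitely many
terms above any positive number. If $[\lambda]\notin H(G)$, then only finitely
many $\omega$ satisfy $\ext_{\omega x_0}(\lambda)<2\ext_{x_0}(\lambda)$, and
$\id$ is one of them. So the extremal length of $\lambda$ has a minimum on
$Gx_0$. By Lemma~\ref{lem:busemann}(b), the existence of this minimum is
equivalent to $[\lambda]\in\Dir_G(x_0)$. Since $[\lambda]\in\Omega$, such a
minimum is strict, which gives the third implication.

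Finally, $R(W)\subset\{\id\}$. By Lemma~\ref{lem:sum} and the invariance of
$\Diss(G)$, almost every point of $GW$ lies in $\Diss(G)$. This closes the
cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hopf}}
If $B\subset\Cons(G)$ has positive measure, then $R(B)$ is infinite by
Lemma~\ref{lem:sum}. So the action on $\Cons(G)$ is conservative. Choose $x_0$
with trivial stabilizer. The set $W\cap\Diss(G)$ is wandering, and by
Proposition~\ref{prop:main} its translates cover $\Diss(G)$ up to a null set.
So the action on $\Diss(G)$ is dissipative. \qed

\subsection{Proof of Theorem~\ref{thm:geom}}
Taking complements in Proposition~\ref{prop:main} gives $\Cons(G)\doteq H(G)$.
By Lemma~\ref{lem:busemann}(b), the sets $H(G)$ and $\Lambda_H(G)$ contain the
same uniquely ergodic classes, so $H(G)\doteq\Lambda_H(G)$. The remaining
assertions follow from Proposition~\ref{prop:main}, because
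$\Dom^\infty_G(x_0)\doteq W$, the set $W$ is wandering, and the countable group
$G$ preserves null sets. \qed

\begin{remark}
Essential freeness of the action was not needed above, but it follows at once.
Let $\omega\ne\id$, and choose $x$ with $\omega x\ne x$. Applying \eqref{eq:RN}
to the Borel subsets of the fixed set of $\omega$ in $\pml$ shows that
$J^x_\omega=1$ almost everywhere on that set. By Theorem~\ref{thm:sep}, the
fixed set is null.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} F.~Arana-Herrera, \emph{Effective mapping class group dynamics
III: counting filling closed curves on surfaces}, Camb. J. Math. \textbf{12}
(2024), 563--622.

\bibitem{CGYZ} I.~Choi, I.~Gekhtman, W.~Yang and T.~Zheng, \emph{Confined
subgroups in groups with contracting elements}, preprint, 2024.

\bibitem{Dum} D.~Dumas, \emph{Skinning maps are finite-to-one}, Acta Math.
\textbf{215} (2015), 55--126.

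\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{GMc} W.~Gangbo and R.~J.~McCann, \emph{The geometry of optimal
transportation}, Acta Math. \textbf{177} (1996), 113--161.

\bibitem{GM} F.~P.~Gardiner and H.~Masur, \emph{Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991),
209--237.

\bibitem{Hon} P.~Honaryar, \emph{A conjugacy class counting in Teichm\"uller
space}, arXiv:2108.03775.

\bibitem{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and
foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{Kai} V.~A.~Kaimanovich, \emph{Hopf decomposition and horospheric limit
sets}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 335--350.

\bibitem{Ker} S.~P.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller
space}, Topology \textbf{19} (1980), 23--41.

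\bibitem{Lev} G.~Levitt, \emph{Foliations and laminations on hyperbolic
surfaces}, Topology \textbf{22} (1983), 119--135.

\bibitem{LS} L.~Liu and W.~Su, \emph{The horofunction compactification of the
Teichm\"uller metric}, Handbook of Teichm\"uller Theory, Vol.~IV, Eur. Math.
Soc., 2014.

\bibitem{Luo} F.~Luo, \emph{Simple loops on surfaces and their intersection
numbers}, J. Differential Geom. \textbf{85} (2010), 73--115.

\bibitem{MasI} H.~Masur, \emph{Interval exchange transformations and measured
foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{MasT} H.~Masur, \emph{Two boundaries of Teichm\"uller space}, Duke
Math. J. \textbf{49} (1982), 183--190.

\bibitem{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem{MP} J.~McCarthy and A.~Papadopoulos, \emph{Fundamental domains in
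Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 151--166.

\bibitem{Min} Y.~N.~Minsky, \emph{Teichm\"uller geodesics and ends of
hyperbolic $3$-manifolds}, Topology \textbf{32} (1993), 625--647.

\bibitem{Miy13} H.~Miyachi, \emph{Teichm\"uller rays and the Gardiner--Masur
boundary of Teichm\"uller space II}, Geom. Dedicata \textbf{162} (2013),
283--304.

\bibitem{Miy26} H.~Miyachi, \emph{Hopf decomposition of the actions of
subgroups of the mapping class group}, arXiv:2609.10175.

\bibitem{MO} H.~Miyachi and K.~Ohshika, \emph{Une formule diff\'erentielle de
la longueur extr\'emale et ses applications}, Ann. Math. Blaise Pascal
\textbf{24} (2017), 115--133.

\bibitem{Pap} A.~Papadopoulos, \emph{Geometric intersection functions and
Hamiltonian flows on the space of measured foliations on a surface}, Pacific J.
Math. \textbf{124} (1986), 375--402.

\bibitem{PH} R.~C.~Penner and J.~L.~Harer, \emph{Combinatorics of Train
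Tracks}, Ann. of Math. Stud. 125, Princeton Univ. Press, 1992.

\bibitem{Sul} D.~Sullivan, \emph{On the ergodic theory at infinity of an
arbitrary discrete group of hyperbolic motions}, Riemann Surfaces and Related
Topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 465--496.

\bibitem{Thu} W.~P.~Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, lecture notes, Princeton University, 1980.

\bibitem{ThuS} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic
surfaces}, arXiv:math/9801039.

\bibitem{Tuk} P.~Tukia, \emph{Conservative action and the horospheric limit
set}, Ann. Acad. Sci. Fenn. Math. \textbf{22} (1997), 387--394.

\bibitem{Vee} W.~A.~Veech, \emph{Gauss measures for transformations on the
space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Wal} C.~Walsh, \emph{The horoboundary and isometry group of Thurston's
Lipschitz metric}, Handbook of Teichm\"uller Theory, Vol.~IV, Eur. Math. Soc.,
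2014; arXiv:1006.2158.

\end{thebibliography}

\end{document}
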